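\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\pp}{\mathfrak p}
\newcommand{\tN}{t_{\mathrm N}}
\newcommand{\tH}{t_{\mathrm H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fil}{Fil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Primes of simple reduction]{The primes of simple reduction of abelian varieties with noncommutative endomorphism ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

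\begin{abstract}
Consider a simple abelian variety $A$ over a number field whose endomorphism algebra $D$ has Schur index $m>1$, and let $m_p$ be the least common multiple of the local indices of $D$ above $p$. We show that, up to one supersingular surface, each good reduction of $A$ in characteristic $p$ is isogenous to an $(m/m_p)$-th power. The exponent is optimal for every $D$ and $p$. We determine all triples $(D,\dim A,p)$ for which a geometrically simple reduction occurs, and we show that any set of primes with $m_p=m$ is the exact set of characteristics of the simple reductions of some $A$. The proofs use Honda--Tate theory, weakly admissible filtrations and Hecke correspondences.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simple abelian variety $A$ over a number field $k$, and assume that the division algebra $D=\End^0(A)=\End(A)\otimes\QQ$ is noncommutative. Write $Z$ for its center and $m$ for its Schur index. A good reduction $A_\pp$ is said to \emph{split} when it is not simple over the residue field. Florit \cite[Theorem~1.1]{florit} showed that $A_\pp$ splits if $D$ is unramified above the residue characteristic $p$ (see Remark~\ref{remark:surface} for one case that has to be set aside). He left open what happens at the other primes, and in particular whether $A_\pp$ can be geometrically simple.

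In this paper we find the optimal form of that theorem. It depends on the divisor
\[
m_p=\operatorname{lcm}\{\text{Schur index of }D\otimes_ZZ_u \;:\; u\mid p\}
\]
of $m$, which equals $1$ exactly when $D$ is unramified above $p$.

\begin{theorem}\label{theorem:power}
Let $\pp\mid p$ be a prime of good reduction for $A$, with residue field $\FF_q$. Then
\[
A_\pp\sim Y^{m/m_p}
\]
for some abelian variety $Y$ over $\FF_q$, with one possible exception: if $D$ is a totally definite quaternion algebra, $m_p=1$ and $q$ is not a square, we may instead have $A_\pp\sim Y^2\times Y_0$, where $Y_0$ is the surface with Frobenius polynomial $(x^2-q)^2$. In particular $A_\pp$ splits whenever $m_p<m$, unless $A$ is a surface and $D$ is definite.
\end{theorem}

For example, if $D$ has invariants $\pm\frac12$ above one rational prime, $\pm\frac13$ above another, and no further ramification, then $A$ splits at every good prime.

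Most of our work concerns the converse. From now on $D$ is any noncommutative division algebra with a positive involution. By Albert's classification it is a totally indefinite quaternion algebra over a totally real field (type II), a totally definite one (type III), or has a CM field as center (type IV). The \emph{rank} of an abelian variety $A$ with an action of $D$ is $n=2\dim A/[D:\QQ]$. In characteristic zero it is an integer. We call the triple $(D,n,p)$ \emph{exceptional} if $m=2$ and one of the following holds:
\begin{enumerate}[(E1)]
\item $n=1$ and $D$ has type III;
\item $n=1$, $p$ splits completely in $Z$, and $D$ ramifies at all places above $p$;
\item $n=1$, $D$ has type IV, and either $[Z:\QQ]\le4$ or $\sum_{u\mid p,\,u\ne\bar u}[Z_u:\QQ_p]=2$;
\item $n=2$ and $Z=\QQ$.
\end{enumerate}

\begin{theorem}\label{theorem:classification}
For a positive integer $n$ and a prime $p$, the following are equivalent.
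\begin{enumerate}
\item Some abelian variety $A$ of rank $n$ over a number field $k$, with $\End^0(A)=\End^0(A_{\bar k})=D$, has good and geometrically simple reduction at a prime above $p$.
\item $m_p=m$ and $(D,n,p)$ is not exceptional.
\end{enumerate}
\end{theorem}

We can also attain the exponent of Theorem~\ref{theorem:power} at many primes at once.

\begin{theorem}\label{theorem:prescribed}
Let $\Sigma$ be a finite set of rational primes. Suppose that $n\ge6$, or that $D$ has type II and $(D,n,p)$ is not exceptional for any $p\in\Sigma$. Then there is an abelian variety $A$ of rank $n$ over a number field $k$, with $\End^0(A)=\End^0(A_{\bar k})=D$ and good reduction everywhere, such that for every prime $\pp$ of $k$, of residue characteristic $p$:
\begin{enumerate}
\item if $p\in\Sigma$, then $A_\pp\sim Y^{m/m_p}$ with $Y$ geometrically simple;
\item if $p\notin\Sigma$, then $A_\pp$ splits.
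\end{enumerate}
\end{theorem}

Thus, as $A$ ranges over geometrically simple varieties with a given $D$, the sets of characteristics of simple reductions are exactly the subsets of $\{p:m_p=m\}$. Moreover, every finite set $\Sigma$ occurs for a fourfold: take $n=1$, a real quadratic field $Z$ in which the primes of $\Sigma$ are inert, and $D$ of type II ramified at all of them. By Theorem~\ref{theorem:classification}, no geometrically simple reduction occurs in smaller dimension. We do not control the field $k$, we do not settle Theorem~\ref{theorem:prescribed} for types III and IV with $n\le5$, and for exceptional triples we only assert that the reductions split geometrically.

For primes with prime residue field, decompositions as in Theorem~\ref{theorem:power} are due to Achter \cite[Lemma~2.6]{achter} and Zywina \cite[Lemma~2.1]{zywina}. The case of surfaces with quaternionic multiplication is classical, see \cite{yu} and the references in \cite{florit}. Like Florit's proof, our proof of Theorem~\ref{theorem:power} compares the Brauer class of $D$ with Tate's invariants. We believe that examples of fourfolds with a geometrically simple reduction appear in later work of Florit, which we have not been able to consult, and we claim no priority for the mere existence of an example. Zhou \cite{zhou} has proved related non-emptiness results for Newton strata of groups that are not quasi-split.

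The varieties of Theorem~\ref{theorem:classification} cannot be found by approximating CM points, because a CM abelian variety with an action of $D$ is never geometrically simple. We construct the reduction first and then lift it. The idea of lifting through a sufficiently general filtration comes from Rapoport--Zink \cite{rz} and Fontaine--Rapoport \cite{fr}. To treat several primes in one family we adapt Chai's argument on the monodromy of Hecke-stable subvarieties \cite{chai}, and we pass from monodromy to closed fibers as in Chai--Oort \cite{chaioort}.

Section~\ref{section:finite} contains the obstructions and the constructions over finite fields. In Section~\ref{section:lifting} we lift these to $p$-adic fields, and in Section~\ref{section:families} we move the lifts in their moduli spaces. The three theorems are proved in Section~\ref{section:proofs}. For standard facts on simple algebras and on Albert's classification we refer to \cite{pierce} and \cite[\S21]{mumford}.

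\subsection*{Notation}
We fix a positive involution $*$ on $D$, write $Z^+$ for the maximal totally real subfield of $Z$, and put $N=mn$. For a place $u\mid p$ of $Z$ we let $f_u=[Z_u:\QQ_p]$, and $i_u\in\QQ/\ZZ$ is the invariant of $D$ at $u$. In type IV we have $i_{\bar u}=-i_u$, and $i_u=0$ if $u=\bar u$. A \emph{$D$-variety} is an abelian variety $X$ with a unital homomorphism $D\to\End^0(X)$, and all those that appear have integral rank. Its polarizations are required to induce $*$ on $D$. Such polarizations exist \cite[Lemma~9.2]{kottwitz}.

\section{Division algebras acting over finite fields}\label{section:finite}

We use Honda--Tate theory \cite{tate66,tate71} in the following form.

\begin{theorem}[Honda, Tate]\label{theorem:ht}
Let $X$ be an abelian variety over $\FF_q$ with Frobenius $\pi$. The center of $\End^0(X)$ is $\QQ[\pi]$. If $L\subseteq\End^0(X)$ is a field containing $\pi$, its centralizer is a central simple $L$-algebra of degree $2\dim X/[L:\QQ]$. The invariant of this algebra is $\frac12$ at real places, $0$ at finite places prime to $p$, and $\lambda_w[L_w:\QQ_p]$ at $w\mid p$, where $\lambda_w=w(\pi)/w(q)$. Every Weil $q$-number is the Frobenius of a simple abelian variety over $\FF_q$.
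\end{theorem}

\begin{lemma}\label{lemma:L}
Let $X$ be a $D$-variety of rank $n$ over $\FF_q$, and let $L$ be a maximal \'etale subalgebra of the centralizer of $D$ in $\End^0(X)$. Then $L\supseteq Z[\pi]$, $[L:Z]=N$, and the centralizer of $L$ is $D\otimes_ZL$. This algebra is split at all finite places prime to $p$, and for places $w\mid u\mid p$ we have
\begin{equation}\label{eq:congruence}
[L_w:Z_u]\,f_u\lambda_w\equiv[L_w:Z_u]\,i_u\pmod\ZZ.
\end{equation}
\end{lemma}
\begin{proof}
The centralizer $C$ of $D$ is semisimple, so $L$ is its own centralizer in $C$ and contains $Z[\pi]$. The centralizer of $L$ in $\End^0(X)$ is a $Z$-algebra containing the central simple algebra $D$. It is therefore the tensor product of $D$ with the centralizer of $D$ in it, which is $L$. Writing $L=\prod L_j$ as a product of fields gives $X\sim\prod X_j$. The remaining claims follow from Theorem~\ref{theorem:ht} applied to each $L_j\subseteq\End^0(X_j)$.
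\end{proof}

The \emph{slopes of $X$ at $u$} are the $N$ numbers obtained by repeating each $\lambda_w$, for $w\mid u$, exactly $[L_w:Z_u]$ times. They are the Newton slopes of the $u$-part of the isocrystal of $X$, with multiplicities divided by $mf_u$, so they depend neither on $L$ nor on the field of definition. As $\bar\pi=q/\pi$, the slopes at $\bar u$ are obtained from those at $u$ by $\lambda\mapsto1-\lambda$. We will refer to the following conditions, the last two only when $m=2$:
\begin{enumerate}[(a)]
\item at some $u\mid p$ the slopes are not all equal;
\item at some $u\mid p$ the mean of the slopes is not $\frac12$;
\item at some $u\mid p$ with $i_u\neq0$ there is a place $w\mid u$ with $[L_w:Z_u]$ odd.
\end{enumerate}

\subsection{Obstructions to simplicity}

\begin{proposition}\label{proposition:obstruction}
If there is a simple $D$-variety $X$ of rank $n$ over $\bar\FF_p$ and $m=2$, then none of \textup{(E2), (E3), (E4)} holds.
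\end{proposition}
\begin{proof}
Descend $X$ and its endomorphisms to $\FF_q$, and take $L$ as in Lemma~\ref{lemma:L}. Then $L$ is a field and $D\otimes_ZL$ is a division algebra.

Suppose (a) fails. The quotient of two conjugates of $\pi$ over $Z$ then has absolute value $1$ at every place, so it is a root of unity. After enlarging $q$ we get $\pi\in Z$. The centralizer of $Z$ is then a central division $Z$-algebra of degree $mN$, of the form $D\otimes_ZC$ with $C$ of degree $N$. Its Brauer class is killed by $N$, which is impossible since index and exponent agree over number fields. Hence (a) holds. In particular $\pi^2\ne q$, so $L$ has no real place and $D\otimes_ZL$ must ramify above $p$. This gives (c).

By \eqref{eq:congruence}, if $i_u=\frac12$ and $L_w=\QQ_p$ then $\lambda_w=\frac12$. In case (E2) we have $N=2$, so at each $u$ either there is one place $w$ or both slopes are $\frac12$. This contradicts (a). In case (E4) we have $N=4$, and (c) forces a place of degree $1$, so the slope $\frac12$ occurs. By symmetry and (a), the slopes are $\frac12,\frac12,\lambda,1-\lambda$ with $\lambda\ne\frac12$. But then $\lambda$ belongs to a place of degree $1$, a contradiction.

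Now let $D$ have type IV and let $n=1$. We claim that (b) holds. Otherwise $\Nm_{L/Z}(\pi)/q$ has absolute value $1$ everywhere, and after enlarging $q$ we have $\Nm_{L/Z}(\pi)=q$. Then $\pi+q/\pi\in Z^+$, so $L_1=Z^+(\pi)$ is quadratic over $Z^+$ and $L=L_1\otimes_{Z^+}Z$. The centralizer $B$ of $L_1$ is a central division $L_1$-algebra of degree $4$, and $[B\otimes_{L_1}L]=[D\otimes_ZL]$. Take a place $v$ of $L_1$ at which the invariant of $B$ has order $4$. If the place of $Z^+$ below $v$ splits in $Z$, then $v$ splits in $L$, and the quaternion algebra $D\otimes_ZL$ has an invariant of order $4$. If it does not, then $D$ is split above it, and an extension of degree at most $2$ splits $B$ at $v$. Both are absurd, which proves the claim.

So each of (a), (b), (c) is witnessed by some pair $\{u,\bar u\}$. If $u=\bar u$, it can only witness (a). Suppose $u\ne\bar u$. If $L\otimes_ZZ_u$ is a field, only (b) can be witnessed, so suppose that it splits. When $f_u=1$, either $i_u=0$ and the slopes lie in $\{0,1\}$, or both slopes are $\frac12$. In either case at most one condition is witnessed. When $f_u=2$ and (c) is witnessed, the slopes lie in $\{\frac14,\frac34\}$, so (a) and (b) exclude each other. Altogether a place of $Z^+$ of degree $f$ witnesses at most $f$ conditions, whence $[Z^+:\QQ]\ge3$. Moreover, a single pair $u\neq\bar u$ with $f_u=1$ cannot witness both (b) and (c). This rules out (E3).
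\end{proof}

\subsection{Constructing the reductions}

\begin{proposition}\label{proposition:construction}
Suppose $(D,n,p)$ is not exceptional. If $D$ has type IV and $N=2$, suppose also that $m_p=2$. Then there are a $D$-variety $X$ of rank $n$ over $\bar\FF_p$ satisfying \textup{(a)} and a CM field $L$ of degree $N$ over $Z$ such that:
\begin{enumerate}
\item $\End^0(X)=D\otimes_ZL$, and this algebra has Schur index $m_p$;
\item in types II and III, every proper subfield of $L$ is totally real, and at each $u$ either all or none of the slopes lie in $\{0,1\}$;
\item if $n=3$, then at each $u\mid p$ with $i_u\ne0$ some slope has multiplicity prime to $m$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the data above $p$.} We prescribe the completions of $L$ above $p$, together with numbers $\lambda_w\in[0,1]$ satisfying \eqref{eq:congruence} and $\lambda_w+\lambda_{\bar w}=1$. By a \emph{block} $(a,\lambda)$ at $u$ we mean a place $w\mid u$ with $[L_w:Z_u]=a$ and $\lambda_w=\lambda$, together with a conjugate place $\bar w\ne w$ above $\bar u$.

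In types II and III we take the following blocks at $u$, where $f=f_u$:
\[
\begin{cases}
(n,0)&\text{if }i_u=0,\\
(n,\frac1{2fn})&\text{if $i_u=\frac12$ and $n$ is odd},\\
(n-1,\frac1{2f(n-1)})\text{ and }(1,\frac1{2f})&\text{if $i_u=\frac12$ and $n$ is even}.
\end{cases}
\]
Then (a) holds, unless $n\le2$ and $f_u=1$, $i_u=\frac12$ for all $u\mid p$. In that case $n=2$ and $Z\ne\QQ$, because (E2) and (E4) are excluded. So there are at least two places $u$, and at one of them we use the single block $(2,0)$ instead.

In type IV we will have $L=L^+\otimes_{Z^+}Z$, with $L^+$ totally real. If $u=\bar u$ lies over the place $v$ of $Z^+$, we take $L^+\otimes_{Z^+}Z^+_v=Z_u\times(Z_v^+)^{N-2}$. Then $u$ splits completely in $L$ and conjugation exchanges the first two places above it. We assign the slopes $0,1,\frac12,\dots,\frac12$, which is allowed since $f_u$ is even. For a pair $u\ne\bar u$ and $N\ge3$, we take blocks $(1,\lambda)$ and $(N-1,\lambda')$ at $u$ satisfying \eqref{eq:congruence}. There are at least two choices for $\lambda'$, and we pick $\lambda'\ne\lambda$.

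For type IV with $N=2$ we will arrange all of (a), (b) and (c). A place $u=\bar u$ gives (a). At a pair $u\ne\bar u$ we have these options:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
i_u&f=f_u&\text{blocks, and the conditions they give}\\\hline
0&1&(1,0),(1,1):\ \text{(a)}\quad\text{or}\quad(1,0),(1,0):\ \text{(b)}\\
0&\ge2&(1,0),(1,\frac1f):\ \text{(a), (b)}\\
\frac12&1&(2,0):\ \text{(b)}\quad\text{or}\quad(1,\frac12),(1,\frac12):\ \text{(c)}\\
\frac12&2&(1,\frac14),(1,\frac34):\ \text{(a), (c)}\quad\text{or}\quad(1,\frac14),(1,\frac14):\ \text{(b), (c)}\\
\frac12&\ge3&(1,\frac1{2f}),(1,\frac3{2f}):\ \text{(a), (b), (c)}
\end{array}
\]
Among the places of $Z^+$ over $p$ above which $D$ ramifies, let $v_1$ have the largest degree $f$. If $f\ge3$, then $v_1$ suffices. If $f=2$, there is another place because $[Z^+:\QQ]\ge3$. It gives (a) or (b), and $v_1$ gives the other two conditions. If $f=1$, we use $v_1$ for (c). As (E3) fails, some $v_2\ne v_1$ splits in $Z$, and as (E2) fails, $D$ is unramified above some $v_3$. If we can choose $v_2\ne v_3$, they give (b) and (a) respectively. If not, $v_2=v_3$ is the only place besides $v_1$, so it has degree at least $2$ and gives both. At the remaining places we take any option.

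In all cases, the least common multiple of the orders of the elements $[L_w:Z_u]i_u$ is $m_p$, and the assertions on slopes in (2) and (3) hold.

\emph{Step 2: the field.} By weak approximation and Krasner's lemma, there are totally real extensions of $Z^+$ of a given degree with prescribed completions at finitely many finite places.

In types II and III, choose $L^+/Z$ of degree $n$ with the local degrees of Step 1. Choose an odd prime $\ell\neq p$ which splits completely in $L^+$ and above which $D$ is unramified. Put $L=L^+(\sqrt\delta)$, where $\delta$ is totally negative, a square at the places above $p$, and a nonsquare at the other finite places lying over ramified places of $D$. We also ask that $\delta$ have valuation $1$ at one place above $\ell$ and $0$ at the others. If $K\subseteq L$ is a CM subfield, then $L=KL^+$, so the number of places above $\ell$ that ramify in $L/L^+$ is a multiple of $[L^+:K^+]$. Hence $K=L$.

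In type IV, choose $L^+/Z^+$ of degree $N$ with the completions of Step 1, and inert at the places prime to $p$ above which $D$ ramifies. The latter split in $Z$, so $L=L^+Z$ splits $D$ there. Let $\tilde Z$ be the Galois closure of $Z$. The group $\Gal(\bar\QQ/\tilde Z)$ acts on the embeddings of $L^+$ through a product $\mathfrak S_N^{[Z^+:\QQ]}$ of symmetric groups. By prescribing unramified completions above auxiliary primes that split completely in $Z$, we make its image meet every conjugacy class. By Jordan's lemma the image is then the whole product.

In both cases $D\otimes_ZL$ is split away from $p$ and has Schur index $m_p$.

\emph{Step 3: the Weil number.} Choose $h\geq1$ and $\alpha\in L$, a unit away from $p$, such that $w(\alpha)=h\lambda_ww(p)$ for all $w\mid p$. Then $\pi=p^h\alpha/\bar\alpha$ is a Weil number for $q=p^{2h}$ with $w(\pi)/w(q)=\lambda_w$. We show that any Weil number $\pi\in L$ with these slopes generates $L$ over $\QQ$. This then applies to all powers of $\pi$ as well.

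By (a), $\pi$ is not real and does not lie in $Z$. This settles types II and III. In type IV we get $L=Z(\pi)$, because $\mathfrak S_N$ is primitive. Index the embeddings of $L$ by pairs $(\tau,j)$, where $\tau$ is an embedding of $Z$ and $j$ is one of the $N$ extensions of $\tau|_{Z^+}$ to $L^+$. Suppose that distinct embeddings $(\tau,j)$ and $(\tau',j')$ agree on $\pi$. Then $\tau\ne\tau'$, and the two embeddings have the same stabilizer in $\mathfrak S_N^{[Z^+:\QQ]}$. This forces $\tau'=\bar\tau$, and either $j'=j$ or $N=2$. If $j'=j$, then $\pi$ is real. If $N=2$ and $j'\ne j$, then $\Nm_{L/Z}(\pi)=q$, contradicting (b). Hence $\QQ(\pi)=L$.

The simple variety $Y$ attached to $\pi$ is therefore geometrically simple, and its endomorphism algebra has center $L$. By Theorem~\ref{theorem:ht} and \eqref{eq:congruence}, this algebra has the same invariants as $D\otimes_ZL$. We take $X=Y^{m/m_p}$.
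\end{proof}

\section{Lifting to characteristic zero}\label{section:lifting}

We call two subspaces $F,U$ of an $N$-dimensional space \emph{transversal} if $\dim(F\cap U)=\max(0,\dim F+\dim U-N)$. Recall that the Lagrangians of a split quadratic space form two irreducible families, and that two Lagrangians lie in the same family exactly when their intersection has even codimension in each.

\begin{lemma}\label{lemma:general}
Let $W$ be a vector space of dimension $N$ over a $p$-adic field $K_1$, and let $K/K_1$ be a finite extension of sufficiently large degree.
\begin{enumerate}
\item For $0\le r\le N$, some $r$-dimensional $F\subseteq W_K$ is transversal to $U_K$ for all subspaces $U\subseteq W$.
\item If $W$ is symplectic, some Lagrangian $F\subset W_K$ has this property.
\item If $W$ is a split quadratic space and $N$ is even, each family contains a Lagrangian $F\subset W_K$ with this property, except that $F$ may meet $U_K$ in a line when $U$ is Lagrangian.
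\end{enumerate}
\end{lemma}
\begin{proof}
Each of these families has a dense open cell $\mathbb A^s$ consisting of graphs of arbitrary, symmetric or alternating matrices. Write $K=K_1(\varpi)$ and let $F$ have coordinates $\varpi^{(N+1)^j}$, for $0\le j<s$. If $[K:K_1]\ge(N+1)^s$, no nonzero polynomial over $K_1$ of degree at most $N$ vanishes at $F$. Considering minors, we see that for every $U$ the map $F\to(W/U)_K$ has the largest rank occurring in the family. This proves (1).

For (2) and (3), put $I=F\cap U_K$ and $J=F\cap U_K^\perp=(F+U_K)^\perp$. Transversality means that $I=0$ or $J=0$. Let $\beta$ be a bilinear form on $F$, symmetric in (2) and alternating in (3). After choosing a Lagrangian complement to $F$, the graphs of $t\beta$ are Lagrangians $F_t$ with $F_0=F$. The rank of $F_t\to(W/U)_K$ is maximal at $t=0$, so the derivative of this map sends its kernel into its image. In other words, $\beta(I,J)=0$.

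If $I$ and $J$ are nonzero, this can hold for all $\beta$ only in case (3), with $I=J$ a line. Then $\dim U=N/2$, because $\dim I-\dim J=\dim U-N/2$. In particular $F$ is transversal to all subspaces of $W$ of smaller dimension. As $F$ meets $(U\cap U^\perp)_K$, we conclude that $U=U^\perp$.
\end{proof}

Let $K_0=W(\FF_q)[1/p]$ and let $K/K_0$ be finite and totally ramified. Consider an isocrystal $M$ over $K_0$ with a subspace $\Fil\subseteq M_K$. For a subisocrystal $M'$, let $\tN(M')$ be the sum of its Newton slopes and let $\tH(M')=\dim(M'_K\cap\Fil)$. The pair is \emph{weakly admissible} if $\tH(M')\le\tN(M')$ for all $M'$, with equality for $M'=M$. By theorems of Colmez--Fontaine \cite{cf}, Breuil \cite{breuil} and Kisin \cite[Corollary~2.2.6]{kisin}, together with Tate's full faithfulness theorem, such pairs are anti-equivalent to $p$-divisible groups over $\mathcal O_K$ up to isogeny. This holds for every $p$.

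\begin{proposition}\label{proposition:lift}
Let $X$ be as in Proposition~\ref{proposition:construction}. There is a polarized $D$-variety $A$ over $\bar\QQ_p$ with $\End^0(A)=D$ which has good reduction, $D$-linearly isogenous to $X$.
\end{proposition}
\begin{proof}
Choose a polarization of $X$, descend all the data to $\FF_q$, and let $M=\bigoplus_{u\mid p}M_u$ be the contravariant isocrystal of $X$. Take a finite extension $K_1/K_0$ that contains all conjugates of $L$ and splits $D$. Then
\[
M_u\otimes_{K_0}K_1=\bigoplus_{\tau\mid u}K_1^m\otimes W_\tau,\qquad\dim W_\tau=N,
\]
where $\tau$ runs over the $f_u$ embeddings $Z\to K_1$ inducing $u$. The polarization puts $W_\tau$ and $W_{\bar\tau}$ in duality. The resulting form on $W_\tau$ is alternating in type II and symmetric in type III. Enlarging $K_1$ and then $q$, we may assume that these forms are split and that $K_1/K_0$ is totally ramified. Let $K/K_1$ be totally ramified of large degree. A $D$-stable Lagrangian $\Fil\subset M_K$ is the same as a collection of subspaces $F_\tau\subseteq W_{\tau,K}$ with $F_{\bar\tau}=F_\tau^\perp$.

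\emph{Step 1: the filtration.} We choose integers $r_\tau\in[0,N]$ with $r_\tau+r_{\bar\tau}=N$, such that the $r_\tau$ with $\tau\mid u$ differ by at most $1$ and
\[
m\sum_{\tau\mid u}r_\tau=\tN(M_u).
\]
If $u=\bar u$, the values $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$ will do. If $u\ne\bar u$, we only need $\tN(M_u)/m$ to be an integer, and by \eqref{eq:congruence} it is congruent to $Ni_u=0$. For one $\tau$ in each set $\{\tau,\bar\tau\}$, take $F_\tau$ of dimension $r_\tau$ from Lemma~\ref{lemma:general}. Its annihilator $F_{\bar\tau}$ has the same transversality property. In type III the family of $F_\tau$ will be specified in Step 2.

It is enough to check weak admissibility for each $M_u$. The Harder--Narasimhan filtration is canonical \cite[Chapter~1]{rz}, so we need only test $D$-stable $M'\subseteq M_u$. Such an $M'$ is free over $Z_u\otimes_{\QQ_p}K_0$, because Frobenius permutes the factors of this ring transitively. Hence it corresponds to subspaces $U_\tau\subseteq W_\tau$ of a common dimension $a$. If they are all transversal to the $F_\tau$, then
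\[
\tH(M')=m\sum_{\tau\mid u}\max(0,a+r_\tau-N)=\max\bigl(0,\tN(M_u)-\dim(M_u/M')\bigr)\le\tN(M').
\]
The second equality holds because the $r_\tau$ differ by at most $1$, and the inequality because all slopes lie in $[0,1]$.

\emph{Step 2: Lagrangian subobjects in type III.} Freeness of $M'\cap M'^\perp$ shows that if one $U_\tau$ is Lagrangian, then so is $M'$. It remains to treat these $M'$ in type III, where $n\ge2$. Put $f=f_u$. The $D$-stable Lagrangian subisocrystals of $M_u$ fall into at most two classes according to the family of $U_\tau$. By freeness of intersections, this partition does not depend on $\tau$. Given $0\le j\le f$, we can choose the families of the $F_\tau$ so that $\tH=2j$ on the first class and $\tH=2(f-j)$ on the second. If only one class occurs, we take $j=0$.

Otherwise let $M_0$ and $M_1$ minimize $\tN$ in the two classes, with values $t_0$ and $t_1$. For $I=M_0\cap M_1$, the quotient $I^\perp/I=(M_0+M_1)/I$ is self-dual of dimension $4fc$ with $c$ odd. Therefore
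\[
t_0+t_1=2\tN(I)+2fc\ge2f.
\]
The choice $j=\min(f,\lfloor t_0/2\rfloor)$ gives $2j\le t_0$ and $2(f-j)\le t_1$, unless $t_0$ is odd, $c=1$ and $\tN(I)=0$. In that case $I\ne0$ because $n\ge2$, so $0$ is a slope at $u$. By Proposition~\ref{proposition:construction}(2), all slopes at $u$ are then $0$ or $1$. Thus $t_0$ is the dimension of the slope $1$ part of $M_0$, which is a multiple of $2f$. This contradiction shows that $\Fil$ can be chosen weakly admissible.

\emph{Step 3: the lift.} We obtain a $p$-divisible group $\mathcal G$ over $\mathcal O_K$. After an isogeny of $X$, its special fiber is $X[p^\infty]$. An order of $D$ and a multiple of the polarization lift to $\mathcal G$, since they respect the filtration. The Serre--Tate theorem gives a polarized formal abelian scheme, which is algebraic by Grothendieck's existence theorem. Let $A$ be its geometric generic fiber.

We have $D\subseteq\End^0(A)\subseteq D\otimes_ZL$, so $\End^0(A)=D\otimes_ZL'$ for an intermediate field $L'$. Suppose that $b=[L':Z]\ge2$. By (a) there is a $\tau$ with $0<r_\tau<N$, since otherwise each $M_u$ would have all slopes $0$ or all slopes $1$. The field $L'$ has $b$ eigenspaces on $W_\tau$, each of dimension $N/b$. In type III they are not Lagrangian: they are lines if $L'=L$, and otherwise $L'$ is totally real and they are nondegenerate. So they are transversal to $F_\tau$. As $L'$ preserves the Hodge filtration, we get
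\[
r_\tau=b\max(0,N/b+r_\tau-N)\le\max(0,2r_\tau-N)<r_\tau,
\]
which is absurd. Hence $\End^0(A)=D$.
\end{proof}

\section{Moving in families}\label{section:families}

A \emph{skew-Hermitian module} is a finitely generated left $D$-module $V$ with a nondegenerate alternating $\QQ$-bilinear form $\psi$ such that $\psi(ax,y)=\psi(x,a^*y)$ for $a\in D$. They exist in every rank, since $D$ carries the form $\operatorname{tr}(x\beta y^*)$ for $\beta^*=-\beta\ne0$. A polarized complex $D$-variety \emph{has module $V$} if its rational homology, with a positive rational multiple of the Riemann form, is isometric to $V$.

We recall some standard facts \cite{shimura,deligne,kottwitz}. Fix a $*$-stable order $\mathcal O\subset D$ containing $\mathcal O_Z$. Abelian schemes of a given dimension with an action of $\mathcal O$, a polarization of degree $d$ and a level structure of level $h\ge3$ have a quasi-projective moduli scheme $\mathcal M$ over $\ZZ[1/h]$, with smooth generic fiber. The module is constant on each connected component $S$ of $\mathcal M_{\bar\QQ}$, and every $V$ occurs for a suitable $d$. The manifold $S(\CC)$ is a quotient of a connected Hermitian domain $\mathcal H_V$, and every variety with module $V$ is isogenous to a point of $S(\CC)$. Each $S$ contains CM points, and these have potentially good reduction everywhere \cite{st}.

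\subsection{Passing to number fields}

\begin{lemma}\label{lemma:approximation}
Let the component $S$ be defined over a number field $k_0$, and let $P$ be a finite set of finite places of $k_0$ prime to $h$. For each $v\in P$, let $s_v\in S(\bar k_{0,v})$ have good reduction $X_v$. Then there are a finite extension $k/k_0$ and a point $A\in S(k)$ such that:
\begin{enumerate}
\item $A$ has good reduction everywhere;
\item $\End^0(A)=\End^0(A_{\bar k})$ is the endomorphism algebra of the geometric generic fiber over $S$;
\item for every $\pp$ above $v\in P$, the variety $A_\pp$ is geometrically isomorphic to a Galois conjugate of $X_v$, and all its endomorphisms are defined over the residue field.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in P$, let $\Omega_v\subseteq S(\bar k_{0,v})$ be the set of points whose reduction in $\mathcal M$ is conjugate to that of $s_v$. Outside a finite set $P'\supseteq P$ of finite places, $S$ extends to a smooth scheme with nonempty fibers which carries the abelian scheme. For $v\in P'\setminus P$, let $\Omega_v$ be the locus of good reduction, which contains the CM points. Finally, add one more place $v_0$ to $P'$. By Maulik--Poonen \cite[Proposition~1.13]{mp}, the $v_0$-integral points at which the geometric endomorphism ring exceeds the generic one are nowhere dense. Let $\Omega_{v_0}$ consist of the integral points outside their closure.

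Each $\Omega_v$ is nonempty, open and Galois stable. Since $S$ is smooth and geometrically irreducible and we impose no archimedean condition, Moret-Bailly's theorem \cite[Th\'eor\`eme~1.3]{mb89} gives a point of $S(\bar\QQ)$, integral outside $P'$, all of whose conjugates over $k_0$ lie in $\Omega_v$ for all $v\in P'$. It remains to take $k$ large enough.
\end{proof}

\subsection{Deforming with constant slopes}

In the next statement we fix an isomorphism $\bar\QQ_p\simeq\CC$.

\begin{proposition}\label{proposition:hecke}
Let $A$ be a polarized $D$-variety over $\bar\QQ_p$ of rank $n\ge3$ and module $V$, with good reduction satisfying \textup{(a)}. Then there is another one with module $V$ and good reduction $X'$, such that $X'$ has the same slopes at every $u\mid p$ and $\End^0(X')=D\otimes_ZL$ for a field $L$.
\end{proposition}
\begin{proof}
After an isogeny, $A$ is a point of some $\mathcal M$ with $p\nmid h$. Consider the closure in $\mathcal M_{\bar\ZZ_p}$ of the union of the components with module $V$. It is flat, so all closed points of its special fiber are reductions of varieties with module $V$. Let $T$ be the reduced locally closed subscheme of this special fiber on which the slopes are the given ones.

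Choose a prime $\ell\nmid pdh$ such that $D\otimes\QQ_\ell$ is a product of copies of $\mathrm M_m(\QQ_\ell)$ and the connected isometry group of $V$ splits over $\QQ_\ell$. Let $B\subseteq T$ be a smooth irreducible open subset with $\dim B=\dim T$, and let $B_0$ be a model over a finite field. Let $\Omega$ be an algebraic closure of the function field of $B$, let $\eta\in B(\Omega)$ be the generic point, and let $\Lambda$ be the $\ell$-adic Tate module at $\eta$.

Write $G$ for the group of $D$-linear isometries of $\Lambda\otimes\QQ_\ell$. Specializing $\eta$ and lifting identifies $G$ with the isometry group of $V\otimes\QQ_\ell$. We have $\Lambda\otimes\QQ_\ell=\bigoplus_\tau W_\tau^m$, where now $\tau\colon Z\to\QQ_\ell$. The derived group $G'$ of $G^\circ$ is a product of split groups $\mathrm{Sp}_N$, $\mathrm{SO}_N$ or $\mathrm{SL}_N$, one for each set $\{\tau,\bar\tau\}$, acting on $W_\tau$ and $W_{\bar\tau}$ by the standard representation and its dual. These factors are almost simple, as $N\ge6$. Let $\Gamma$ be the image of $\pi_1(B_0,\eta)$ in the group of similitudes, and let $H$ be the identity component of its Zariski closure. Tate modules over finitely generated fields of characteristic $p$ are semisimple (Tate, Zarhin, Mori; see \cite[Chapter~XII]{mb85}), so $H$ is reductive. Hence its normalizer $R$ in $G$ is reductive.

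\emph{Step 1: $R(\QQ_\ell)$ is cocompact in $G(\QQ_\ell)$.} For $g\in G(\QQ_\ell)$, the lattice $g\Lambda$ defines an $\ell$-power quasi-isogeny from $\eta$ to a point $\eta_g\in\mathcal M(\Omega)$. This construction extends over a finite \'etale cover of $B$. At closed points it preserves slopes, and it lifts to characteristic zero, where it preserves the module. Hence $\eta_g\in T(\Omega)$. As $\eta$ is obtained from $\eta_g$ in the same way, $\Omega$ is algebraic over the residue field of $\eta_g$. So $\eta_g$ lies over one of the finitely many generic points of $T$.

If $\eta_g$ and $\eta_{g'}$ lie over the same point, they differ by an automorphism of $\Omega$ over $\bar\FF_p$. Its action on Tate modules is an element of $G(\QQ_\ell)$ sending $g\Lambda$ to $g'\Lambda$. This element normalizes $H$, because the connected monodromy group is invariant under isogeny and independent of the finitely generated field of definition. Thus $R(\QQ_\ell)$ has finitely many orbits on the lattices $g\Lambda$, as required.

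\emph{Step 2: $H$ contains $G'$.} The variety $R\backslash G$ is affine, and the image of $G(\QQ_\ell)$ in it is compact. A bounded polynomial on $\QQ_\ell$ is constant, so every root subgroup of $G'$ lies in $R$. Hence $G'$ normalizes $H$, and each factor of $G'$ is contained in $H$ or commutes with $H$. In the second case $H$ acts by scalars on some $W_\tau$. For the Frobenius $\pi$ at a closed point of $B_0$, some power $\pi^j$ lies in $H$. Since $Z[\pi^j]\otimes_{Z,\tau}\QQ_\ell$ acts faithfully on $W_\tau$, we get $\pi^j\in Z$, contradicting (a). So $G'\subseteq H$. A linear Lie algebra contains the derived algebra of its algebraic hull \cite[Corollary~7.9]{borel}, and therefore $\Gamma$ contains an open subgroup of $G'(\QQ_\ell)$.

\emph{Step 3: choosing a closed point.} Consider the following conditions on an element $\gamma\in\Gamma$ with multiplier $\mu$.
\begin{enumerate}[(i)]
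\item The eigenvalues of $\gamma^j$ on $\bigoplus_\tau W_\tau$ are distinct for every $j\ge1$.
\item On some $W_\tau$, the characteristic polynomial of $\gamma$ is irreducible (type IV), or is the product of two irreducible factors whose roots are exchanged by $\alpha\mapsto\mu/\alpha$ (types II and III).
\end{enumerate}
They define an open set, by Krasner's lemma and because only finitely many roots of unity have bounded degree over $\QQ_\ell$. To see that it is nonempty, take a maximal torus of $G'$ which in one factor is the norm one torus of a field of degree $N$ (type IV), or the multiplicative group of a field of degree $n$ inside the Levi subgroup $\mathrm{GL}_n$ (types II and III). Its weights on $\bigoplus W_\tau$ are distinct, and its intersection with $\Gamma$ is Zariski dense in it. A general element of this intersection satisfies (i) and (ii).

By Chebotarev's theorem, the Frobenius $\pi$ of some closed fiber over $B_0$ satisfies (i) and (ii), with $\mu=q$. Take $L$ for this fiber as in Lemma~\ref{lemma:L}. By (i) and a dimension count, $L=\QQ[\pi^j]$ for all $j$. So the geometric endomorphism algebra is $D\otimes_ZL$. The minimal polynomial of $\pi$ over $Z$ is mapped by $\tau$ to the polynomial in (ii), so it is irreducible in type IV. If $Z$ is totally real, the roots of any factor over $Z$ are stable under $\alpha\mapsto\bar\alpha=q/\alpha$, so it is again irreducible. Thus $L$ is a field.
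\end{proof}

\section{Proofs of the main theorems}\label{section:proofs}

\begin{proof}[Proof of Theorem~\ref{theorem:power}]
Apply Lemma~\ref{lemma:L} to $A_\pp$, and write $L=\prod L_j$ and $A_\pp\sim\prod X_j$. The invariants of $D\otimes_ZL_j\subseteq\End^0(X_j)$ at finite places are killed by $m_p$. If the same holds at the real places, this algebra is a matrix algebra of size divisible by $m/m_p$, and $X_j$ is isogenous to an $(m/m_p)$-th power.

Otherwise $D$ has type III, $m_p=1$, and $L_j$ has a real place, so that $\pi^2=q$ on $X_j$. If $q$ is a square, $X_j$ is isogenous to a power of an elliptic curve. Its dimension $[L_j:\QQ]$ is even, because \eqref{eq:congruence} makes every local degree above $p$ even. If $q$ is not a square, $X_j$ is isogenous to a power of $Y_0$. Taking the product over $j$ gives the theorem.
\end{proof}

\begin{remark}\label{remark:surface}
The exception does occur. Let $A$ be the Jacobian of $y^2=x^5-x$ over $\QQ(i)$. The automorphisms $(-x,iy)$ and $(1/x,iy/x^3)$ generate the quaternion algebra $D$ over $\QQ$ ramified at $2$ and $\infty$. The curve has $6$ points over both $\FF_5$ and $\FF_{25}$, so its Frobenius polynomial at a prime $\pp\mid5$ is $(x^2-5)^2$. Hence $A_\pp$ is simple. It follows that $A$ is simple with $\End^0(A)=D$, although $m_5=1$. Such surfaces must therefore also be excluded from \cite[Theorem~1.1]{florit}. They are not geometrically simple.
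\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:classification}]
Assume (1), and extend $k$ so that the residue field has square order. Theorem~\ref{theorem:power} gives $m_p=m$. Case (E1) does not occur for a geometrically simple variety in characteristic zero \cite[Proposition~15]{shimura}. The other three cases are excluded by Proposition~\ref{proposition:obstruction}.

Assume (2). Proposition~\ref{proposition:construction} gives a simple $D$-variety $X$, and Proposition~\ref{proposition:lift} lifts it up to isogeny to a variety over $\bar\QQ_p$ with endomorphism algebra $D$. After a further isogeny, the lift is a point of a component $S$ of some $\mathcal M$ with $p\nmid h$. By specialization, the generic endomorphism algebra over $S$ is $D$. Now Lemma~\ref{lemma:approximation} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:prescribed}]
We first find a module $V$ of rank $n$ with the following property. For each $p\in\Sigma$ and each isomorphism $\bar\QQ_p\simeq\CC$, some variety with module $V$ has good reduction isogenous to $Y^{m/m_p}$, with $Y$ simple over $\bar\FF_p$.

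In type II, skew-Hermitian modules correspond to Hermitian forms for the canonical involution of $D$. These can be diagonalized with entries in $Z^\times$, and every element of $Z^\times$ is a reduced norm because $D$ is totally indefinite. So there is only one module $V$ of rank $n$, and it has the property by Propositions~\ref{proposition:construction} and~\ref{proposition:lift}.

Now let $n\ge6$. For a module $V_1$ of rank $3$, let $-V_1$ be the same module with the opposite form. The diagonal and the antidiagonal are complementary $D$-stable Lagrangians of $V_1\perp-V_1$, so the isometry class $\mathbb H$ of this sum does not depend on $V_1$. We set $V=\mathbb H\perp V_0$, with $V_0$ any module of rank $n-6$.

Given $p$ and $\bar\QQ_p\simeq\CC$, let $A_1$ be the variety of rank $3$ given by Propositions~\ref{proposition:construction} and~\ref{proposition:lift}, and let $V_1$ be its module. Choose a CM point $A_2$ with module $-V_1\perp V_0$. Then $A_1\times A_2$, suitably polarized, has module $V$, and its reduction satisfies (a).

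Let $e_u$ be the order of $i_u$. The Frobenius of the reduction of $A_2$ lifts to the center of $\End^0(A_2)$, by the theory of complex multiplication \cite[\S7]{st}. Decompose the rational $p$-adic Tate module of $A_2$ according to the valuations of its eigenvalues. A slope of multiplicity $a$ at $u$ then gives a $D\otimes_ZZ_u$-module of dimension $ma$ over $Z_u$. The simple module has dimension $me_u$, so $e_u\mid a$. By Proposition~\ref{proposition:construction}(3), the reduction of $A_1\times A_2$ therefore has, at each $u\mid p$, a slope whose multiplicity $a_u$ is prime to $e_u$.

Proposition~\ref{proposition:hecke} gives a variety with module $V$ whose reduction $X'$ has these slopes, with $\End^0(X')=D\otimes_ZL$ and $L$ a field. Let $e$ be the Schur index of this algebra. By (a) the field $L$ has no real place, so $e\mid m_p$ by Lemma~\ref{lemma:L}. On the other hand, $e$ kills every $[L_w:Z_u]i_u$, and $a_u$ is a sum of degrees $[L_w:Z_u]$. Hence $ea_ui_u=0$, and $e_u\mid e$ for all $u$. Thus $e=m_p$, and $V$ has the required property.

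Let $\Sigma'=\Sigma\cup\{p:m_p=m\}$, which is finite. Choose a component $S$ with module $V$ and level prime to $\Sigma'$, defined over a number field $k_0\subset\CC$. By \cite[Theorem~5]{shimura}, the generic endomorphism algebra is $D$ in type II, and also whenever $n\ge3$ and $\mathcal H_V$ is not a point. This covers our cases, since $\mathcal H_V$ has positive dimension when $V$ contains $\mathbb H$.

Let $P$ be the set of places of $k_0$ above $\Sigma'$. For $v$ above $\Sigma$, identify $\bar k_{0,v}$ with $\CC$ over $k_0$, and let $s_v$ be a point of $S$ isogenous to the variety found above. For the other $v\in P$, let $s_v$ be a CM point. It is not simple, because simple CM varieties in characteristic zero have commutative endomorphism rings, so its reduction is not simple either. Lemma~\ref{lemma:approximation} gives a variety $A$ with endomorphism algebra $D$ and good reduction everywhere, which satisfies (1) and (2) at all primes above $\Sigma'$. At every other prime $m_p<m$, and $A_\pp$ splits by Theorem~\ref{theorem:power}.
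\end{proof}

\end{document}
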